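\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Notations}
\newtheorem*{exone}{Example One}
\newtheorem*{extwo}{Example Two}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pt}{\partial_t}
\newcommand{\ps}{\partial_s}
\newcommand{\eps}{\varepsilon}

\title[A short proof of type II blow-up]{A short proof of type II blow-up for the area preserving curve shortening flow with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"ader-Baumdicker found conditions under which the area preserving curve shortening flow with Neumann free boundary conditions outside a convex domain forms a type II singularity in finite time. We give a short proof of her theorem that takes only the local existence theory for granted. Type I singularities are excluded by one application of the maximum principle to the difference of the tangent angle at two points. The proof also gives the optimal constant in the criterion.
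\end{abstract}

\maketitle

\section{Introduction}

In 1986, M.\ Gage \cite{Gage} proposed to shorten a closed plane curve as fast as possible while keeping its enclosed area fixed. This leads to the area preserving curve shortening flow (APCSF)
\begin{equation}\label{flow}
 \pt\gamma=(\kappa-\bar\kappa)\nu,\qquad \bar\kappa:=\frac1L\int\kappa\,ds .
\end{equation}
Here $L$ is the length, $s$ the arclength and $\kappa$ the curvature with respect to the normal $\nu=J\tau$, where $\tau=\ps\gamma$ and $J$ is the rotation by $+\frac\pi2$. Gage showed that embedded convex curves become round.

Immersed curves can become singular. J.\ Escher and K.\ Ito \cite{EI}, building on work of K.-S.\ Chou \cite{Chou}, proved that this happens in finite time if a closed curve of index $m\ge1$ and area $A$ satisfies $A<0$ or $L^2<4\pi mA$. T.\ Miura \cite{Miura} reproved these criteria, and settled the case $A=0$, using only $C^1$-convergence along a sequence of times.

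Z.-Y.\ Ye and X.-L.\ Wang \cite{YW} recently gave a short proof that locally convex closed curves whose length stays bounded below can only form finite time singularities of type II. They parametrize the curves by the tangent angle, which requires $\kappa>0$.

We turn to the free boundary problem studied by E.\ M\"ader-Baumdicker in \cite{MB15,MB18}. Fix a smooth, convex, simple closed curve $\Sigma\subset\R^2$, positively oriented, with inner unit normal $\nu_\Sigma$. An \emph{initial curve} is a smooth regular curve $\gamma_0:[a,b]\to\R^2$ that satisfies
\begin{equation}\label{bc}
 \gamma(a),\gamma(b)\in\Sigma,\qquad \tau(a)=-\nu_\Sigma(\gamma(a)),\qquad \tau(b)=\nu_\Sigma(\gamma(b)).
\end{equation}
It need not be convex or embedded, and it may cross $\Sigma$. We let it evolve by \eqref{flow}, subject to \eqref{bc}, on the maximal time interval $[0,T_{\max})$.

Some more notation is needed for the main theorem. Let $d_\Sigma$ be the least distance between two points of $\Sigma$ with opposite tangents, and suppose that the length $L_0$ of $\gamma_0$ is less than $d_\Sigma$. Then $\gamma_0(b)$ is joined to $\gamma_0(a)$ by a unique arc $\sigma_0$ of $\Sigma$ along which $\nu_\Sigma$ turns by less than $\pi$. This \emph{short piece} may be a point, and it may run against the orientation of $\Sigma$. We write $A_0$ for the oriented area of the closed curve $\gamma_0+\sigma_0$. Moreover $\tau(a)\ne\tau(b)$, so $\int_{\gamma_0}\kappa\,ds\notin2\pi\mathbb Z$.

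\begin{theorem}\label{main}
Let $\gamma_0$ be an initial curve with $L_0<d_\Sigma$, oriented so that its total curvature is positive, and let $l\in\N$ be given by $(2l-2)\pi<\int_{\gamma_0}\kappa\,ds<2l\pi$. Suppose that
\begin{enumerate}
 \item $A_0>0$ and $L_0^2/A_0<2\pi(2l-1)$, or
 \item $A_0<0$.
\end{enumerate}
Then $T_{\max}<\infty$ and the singularity is of type II: $\max_{[a,b]}|\kappa|(\cdot,t)\to\infty$ as $t\to T_{\max}$, and $(T_{\max}-t)\max_{[a,b]}\kappa^2(\cdot,t)$ is unbounded.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{MB18}, except that there the first case assumes $L_0^2/A_0\le\pi(2l-1)^2/l$. That assumption implies (i), because $(2l-1)/l<2$. The constant in (i) is optimal, see Section~\ref{sec3}.
\end{remark}

The proof in \cite{MB18}, the only one known to us, draws on much of \cite{MB15}. Finiteness of $T_{\max}$ is deduced from smooth subconvergence, which rests on interpolation inequalities and bounds for all derivatives of the curvature. Type I is excluded by means of a lower bound for the blow-up rate, a compactness theorem for rescaled flows, a free boundary monotonicity formula and the classification of self-shrinking curves. We use none of these tools.

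To show $T_{\max}<\infty$ we carry over Miura's $C^1$-argument \cite[Lemma~3.1]{Miura} and compute the area of the limiting arc. The outline of this part, including the use of $d_\Sigma$, is that of \cite{MB18}. The new part is the exclusion of type I. The tangent angle solves the heat equation along the curve, and a type I bound forces the length of every subarc to change at a rate $O((T_{\max}-t)^{-1/2})$. An explicit modulus of continuity for the angle withstands this distortion, and its slope at zero bounds the curvature.

Comparing a solution at two points goes back to S.\ N.\ Kruzhkov; see B.\ Andrews and J.\ Clutterbuck \cite{AC}. For embedded curves, two-point estimates between chord and arc were developed in \cite{Huisken,AB,LZ}. Time dependent moduli of continuity for equations with a scale invariant drift appear in \cite{SV}. That a single valued angle obstructs type I singularities is known for Lagrangian mean curvature flow \cite{Wang,CL,Neves}, where it is proved with a monotonicity formula. Our bound for $\int|\kappa|\,ds$ is a variant of one by S.\ Altschuler \cite{Alt}.

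Section~\ref{sec2} contains the whole proof of Theorem~\ref{main}. The two remaining sections are complements: Section~\ref{sec3} discusses the constant, and Section~\ref{sec4} treats the case where $\Sigma$ is a line.

\section{Finite time singularities of type II}\label{sec2}

\begin{notations}
We put $T:=T_{\max}$, $V:=\kappa-\bar\kappa$ and $K(t):=\max_{[a,b]}|\kappa|(\cdot,t)$, so that $\int V\,ds=0$ and $|V|\le2K$. The tangent angle $\theta:[a,b]\times[0,T)\to\R$ is a continuous function with $\tau=(\cos\theta,\sin\theta)$. It satisfies $\ps\theta=\kappa$.

Let $f:\R\to\Sigma$ be a periodic, positively oriented parametrization by arclength. Write $f'=(\cos\varphi,\sin\varphi)$ and $n:=Jf'=\nu_\Sigma\circ f$. The angle $\varphi$ is nondecreasing and gains $2\pi$ per period. We set $\kappa_*:=\max\varphi'$. By convexity,
\begin{equation}\label{convex}
 \langle f(z)-f(w),n(w)\rangle\ge0\qquad\text{for all }w,z\in\R.
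\end{equation}
\end{notations}

The only result that we quote in the proof is the standard existence and continuation statement, which also underlies the formulation of the theorem in \cite{MB18}.

\begin{proposition}[{\cite[Proposition~2.4]{MB15}}]\label{exist}
For every initial curve, \eqref{flow}, \eqref{bc} has a unique solution on a maximal interval $[0,T)$. It is of class $C^{2+\alpha,1+\alpha/2}$ on $[a,b]\times[0,T)$ for $\alpha\in(0,1)$, and smooth on $[a,b]\times(0,T)$. If $T<\infty$, then $K(t)\to\infty$ as $t\to T$.
\end{proposition}

Differentiating \eqref{flow} in $p\in[a,b]$ gives $\pt\partial_p\gamma=|\partial_p\gamma|(\ps\kappa\,\nu-\kappa V\tau)$. Hence, for $t>0$,
\begin{equation}\label{evol}
 \pt(ds)=-\kappa V\,ds,\qquad \pt\theta=\ps\kappa=\ps^2\theta,\qquad \pt\kappa=\ps^2\kappa+\kappa^2V .
\end{equation}
In particular
\begin{equation}\label{length}
 \frac{dL}{dt}=-\int V^2\,ds,\qquad L\le L_0 .
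\end{equation}
The endpoints move along $\Sigma$ with speed $|V|$, and $\tau=\pm\nu_\Sigma$ there. Therefore
\begin{equation}\label{bdry}
 |\ps\kappa|=|\pt\theta|\le\kappa_*|V|\le2\kappa_*K\qquad\text{at }p=a\text{ and }p=b.
\end{equation}

\begin{lemma}[The short piece]\label{short}
Let $L_0<d_\Sigma$ and $A_0\ne0$. Take $l$ as in Theorem~\ref{main} and put $m:=2l-1$. There are a constant $\beta_0<\pi$ and continuous functions $u,v:[0,T)\to\R$ with $\gamma(a,t)=f(u(t))$ and $\gamma(b,t)=f(v(t))$, such that at all times
\begin{gather}
 \beta:=\varphi(v)-\varphi(u)\in[-\beta_0,\beta_0],\qquad \int\kappa\,ds=m\pi+\beta, \label{total}\\
 2A_0=-\int\langle\gamma,\nu\rangle\,ds+\int_u^v\langle f,n\rangle\,dw \label{area}
\end{gather}
for every choice of origin. Furthermore, $\inf L>0$ and $\sup|\bar\kappa|<\infty$.
\end{lemma}

\begin{proof}
Consider the pairs $(u,v)$ with $|\varphi(v)-\varphi(u)|\le\pi$ and $|f(v)-f(u)|\le L_0$. Up to simultaneous shifts by periods they form a compact set. As $L_0<d_\Sigma$, the maximum $\beta_0$ of $|\varphi(v)-\varphi(u)|$ on this set is less than $\pi$.

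Choose $u(0),v(0)$ so that $f$ traces $\sigma_0$ from $v(0)$ to $u(0)$, and lift the motion of the endpoints. Since $|f(v)-f(u)|\le L_0$, the continuous function $|\beta|$ never enters $(\beta_0,\pi]$, so it stays in $[0,\beta_0]$. By \eqref{bc} we have $\theta(a)\equiv\varphi(u)-\frac\pi2$ and $\theta(b)\equiv\varphi(v)+\frac\pi2$ modulo $2\pi$. Thus $\int\kappa\,ds-\beta$ is an odd multiple of $\pi$. It is constant by continuity, and it equals $m\pi$ at $t=0$.

The right side of \eqref{area} is twice the oriented area of $\gamma(\cdot,t)$ closed up by its short piece. Differentiate it in time and integrate by parts in the first integral. The boundary terms cancel the derivative of the second integral, and what remains is $-2\int V\,ds=0$. This proves \eqref{area}.

Let $e$ be the unit vector with angle $\frac12(\varphi(u)+\varphi(v))$. Then
\begin{equation}\label{mid}
 \langle f',e\rangle\ge\cos(\beta_0/2)>0\qquad\text{between $u$ and $v$},
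\end{equation}
and so $|v-u|\cos(\beta_0/2)\le|f(v)-f(u)|\le L$. Placing the origin at $f(u)$ in \eqref{area}, we get $2|A_0|\le L^2+L^2/\cos^2(\beta_0/2)$. Hence $\inf L>0$, and \eqref{total} bounds $\bar\kappa$.
\end{proof}

\begin{theorem}\label{finite}
In the situation of Lemma~\ref{short}, $T=\infty$ implies $0<2\pi mA_0\le L_0^2$.
\end{theorem}

\begin{proof}
By \eqref{length} there are times $t_j\to\infty$ at which $\int V^2ds\to0$. At these times, with $s$ measured from the first endpoint,
\[
 |\theta(s)-\theta(0)-\bar\kappa s|\le\int|V|\,ds\le\Big(L_0\int V^2ds\Big)^{1/2}\to0 .
\]
After shifting by periods and passing to a subsequence, $u(t_j)$, $v(t_j)$ and $\beta(t_j)$ converge to limits $u$, $v$ and $\beta$, and $L(t_j)\to L_\infty\in(0,L_0]$. Parametrized with constant speed, the curves therefore converge in $C^1$ to a positively oriented circular arc of total curvature $\Theta=m\pi+\beta>0$ and radius $r=L_\infty/\Theta$. The identities \eqref{bc} and \eqref{area} pass to the limit.

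Put the origin at the centre of the arc. Then $\gamma=-r\nu$ on the arc, and \eqref{bc} becomes
\begin{equation}\label{ends}
 f(u)=-rf'(u),\qquad f(v)=rf'(v).
\end{equation}
By \eqref{mid}, $\int_u^v\langle f',e\rangle\,dw=r\langle f'(u)+f'(v),e\rangle$ is positive and has a positive integrand. Hence $u<v$ and $0\le\beta<\pi$.

Let $w\in[u,v]$. By \eqref{convex} and \eqref{ends}, $\langle f(w),n(u)\rangle\ge\langle f(u),n(u)\rangle=0$, and likewise $\langle f(w),n(v)\rangle\ge0$. Since $\beta<\pi$, the vector $n(w)$ is a nonnegative combination of $n(u)$ and $n(v)$. Together with \eqref{convex} this gives
\[
 0\le\langle f(w),n(w)\rangle\le\langle f(u),n(w)\rangle .
\]
We integrate and use \eqref{ends} again:
\[
 0\le\int_u^v\langle f,n\rangle\,dw\le\big\langle f(u),J(f(v)-f(u))\big\rangle=r^2\sin\beta\le r^2\beta .
\]
The first term in \eqref{area} equals $r^2\Theta$, so $0<2A_0\le r^2(\Theta+\beta)$. Multiplying by $m\pi=\Theta-\beta$ yields
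\[
 0<2\pi mA_0\le r^2(\Theta^2-\beta^2)\le L_\infty^2\le L_0^2. \qedhere
\]
\end{proof}

We now come to the type of the singularity. The next result holds for every initial curve.

\begin{theorem}\label{typeII}
Suppose that $T<\infty$, that $\bar\kappa$ is bounded, and that $K(t)^2(T-t)\le C$ on $[0,T)$ for some constant $C$. Then $K$ is bounded.
\end{theorem}

The following function will provide the modulus of continuity.

\begin{lemma}\label{profile}
Let $k\ge1$, $\eps:=e^{-16k^2}$ and $h(y):=1-e^{-2ky}+\eps y$. Then $h(0)=0$, and for $y\ge0$
\[
 h'\ge\eps,\qquad h''<0,\qquad h''+kh'<\tfrac12(yh'-\eps h).
\]
\end{lemma}

\begin{proof}
Only the last inequality needs checking. We have $h''+kh'=k\eps-2k^2e^{-2ky}$ and $yh'-\eps h\ge\eps y-\eps(1+\eps y)\ge\frac12\eps y-\eps$. So it suffices to show
\[
 2k^2e^{-2ky}+\tfrac14\eps y>(k+\tfrac12)\eps .
\]
The first summand is at least $2k\eps$ if $y\le8k$, and the second is at least $2k\eps$ if $y\ge8k$.
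\end{proof}

\begin{proof}[Proof of Theorem~\ref{typeII}]
Fix $t_0\in(0,T)$.

\smallskip\noindent\emph{Step 1: The total absolute curvature is bounded.}
The function $F(\kappa):=\sqrt{1+\kappa^2}$ satisfies $|F'|\le1$, $F''>0$ and $\kappa(\kappa F'-F)=-F'$. By \eqref{evol} and \eqref{bdry},
\[
 \frac{d}{dt}\int F\,ds=\big[F'\ps\kappa\big]_a^b-\int F''(\ps\kappa)^2ds-\int F'V\,ds\le(4\kappa_*+2L_0)K .
\]
As $K\le\sqrt{C/(T-t)}$ is integrable in time, $\Lambda:=\sup_{[t_0,T)}\int|\kappa|\,ds$ is finite.

\smallskip\noindent\emph{Step 2: The barrier.}
Assume that $K$ is unbounded. Given $R>1+K(t_0)$, let $t_1\in(t_0,T)$ be the first time after $t_0$ with $K(t_1)=R$. From now on we work on $[t_0,t_1]$, where we set
\[
 \lambda(t):=\sqrt{t_1-t+R^{-2}}\le\sqrt{T+1}.
\]
Then $K^2\lambda^2\le K^2(T-t)+K^2R^{-2}\le C+1$. For $p\le q$ let $D(p,q,t)$ be the length of $\gamma(\cdot,t)|_{[p,q]}$. By \eqref{evol}, $|\pt D|\le2K\Lambda$. With $k:=1+4(\Lambda+\kappa_*)\sqrt{C+1}$ and \eqref{bdry} we obtain
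\begin{equation}\label{drift}
 |\pt D|\le\frac{k}{2\lambda},\qquad |\pt\theta(a,t)|,\ |\pt\theta(b,t)|\le\frac{k}{2\lambda}.
\end{equation}
Take $\eps$ and $h$ from Lemma~\ref{profile}, and define
\[
 N:=1+K(t_0)+\sup|\bar\kappa|,\qquad M:=\frac{N\sqrt{T+1}}{\eps},\qquad
 \omega(x,t):=M\lambda^{\eps}\,h\Big(\frac x\lambda\Big)
\]
for $x\ge0$. The constants $k$, $\eps$ and $M$ do not depend on $R$. Let primes on $\omega$ denote derivatives in $x$, and let $y=x/\lambda$. Since $\pt\lambda=-1/(2\lambda)$,
\[
 \omega'=M\lambda^{\eps-1}h'(y),\quad \omega''=M\lambda^{\eps-2}h''(y),\quad
 \pt\omega=\tfrac12M\lambda^{\eps-2}\big(yh'(y)-\eps h(y)\big).
\]
Lemma~\ref{profile} therefore gives
\begin{equation}\label{barrier}
 \omega(0,t)=0,\qquad \omega'\ge N,\qquad \omega''<0,\qquad \omega''+\frac k\lambda\,\omega'<\pt\omega .
\end{equation}

\smallskip\noindent\emph{Step 3: The maximum principle.}
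We claim that
\begin{equation}\label{modulus}
 |\theta(q,t)-\theta(p,t)|\le\omega(D(p,q,t),t)\qquad\text{for }a\le p\le q\le b,\ t_0\le t\le t_1 .
\end{equation}
Otherwise there is a sign $\eta\in\{1,-1\}$ for which
\[
 Z(p,q,t):=\eta\,\theta(q,t)-\eta\,\theta(p,t)-\omega(D(p,q,t),t)
\]
has a positive maximum on this compact set. Clearly $Z=0$ for $p=q$. Since $\omega(x,t)\ge Nx$, we have $Z\le0$ for $t=t_0$. For the same reason $Z\le0$ for $(p,q)=(a,b)$, because $\theta(b,t)-\theta(a,t)=\bar\kappa L$. At the maximum we thus have $t>t_0$ and $p<q$, and at least one of $p,q$ lies in $(a,b)$.

If $q\in(a,b)$, the second derivative of $Z$ with respect to arclength at $q$ is nonpositive, which means $\eta\,\pt\theta(q,t)=\eta\,\ps^2\theta(q,t)\le\omega''$. In the same way $-\eta\,\pt\theta(p,t)\le\omega''$ if $p\in(a,b)$. At an endpoint we use \eqref{drift} instead. As $\omega''<0$, in every case
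\[
 \eta\,\pt\theta(q,t)-\eta\,\pt\theta(p,t)\le\omega''+\frac{k}{2\lambda}.
\]
Now \eqref{drift}, \eqref{barrier} and $\omega'\ge1$ lead to the contradiction
\[
 0\le\pt Z\le\omega''+\frac{k}{2\lambda}+\frac{k}{2\lambda}\,\omega'-\pt\omega\le\omega''+\frac k\lambda\,\omega'-\pt\omega<0 .
\]
This proves \eqref{modulus}.

Finally, divide \eqref{modulus} by $D$ at $t=t_1$ and let the two points come together. Since $\lambda(t_1)=1/R$, we find
\[
 R=K(t_1)\le\omega'(0,t_1)=M(2k+\eps)R^{1-\eps}.
\]
This is false for large $R$. Hence $K$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both cases $A_0\ne0$, and the inequality $0<2\pi(2l-1)A_0\le L_0^2$ fails. So $T<\infty$ by Theorem~\ref{finite}, and $K(t)\to\infty$ by Proposition~\ref{exist}. Lemma~\ref{short} bounds $\bar\kappa$. By Theorem~\ref{typeII}, $K(t)^2(T-t)$ cannot be bounded.
\end{proof}

\section{Examples}\label{sec3}

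Let $\Sigma$ lie in the closed lower half plane and contain $[-1,1]\times\{0\}$. Fix $l\in\N$, put $m=2l-1$, and let $r,\rho>0$ be small. Follow the upper half of the circle of radius $r$ about the origin counterclockwise, and at its top insert $l-1$ counterclockwise turns around the tangent circle of radius $\rho$. The resulting $C^1$-curve satisfies \eqref{bc} and has total curvature $m\pi$. Moreover $L_0=\pi(r+(m-1)\rho)<d_\Sigma$ and $2A_0=\pi(r^2+(m-1)\rho^2)$, so that
\[
 2\pi mA_0-L_0^2=\pi^2(m-1)(r-\rho)^2 .
\]

\begin{exone}
For $\rho=r$ the curve is a stationary solution with $L_0^2/A_0=2\pi(2l-1)$. So for no $l$ can equality be allowed in condition (i) of Theorem~\ref{main}.
\end{exone}

\begin{extwo}
For $l\ge2$ and $\rho\ne r$ condition (i) holds, and it survives a $C^1$-small smoothing near the top. The smoothed curve forms a type II singularity in finite time. If $\rho/r$ is close to $1$, it is not covered by the criterion of \cite{MB18}.
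\end{extwo}

\section{The flow at a straight line}\label{sec4}

Now let $\Sigma$ be the horizontal axis, parametrized by $f(w)=(-w,0)$. Reflection at $\Sigma$ turns an initial curve $\gamma_0$ into a closed curve $\delta_0$ of odd index $m$, and we choose the orientation so that $m>0$. Our arguments also recover \cite[Theorem~1.3]{MB18}.

\begin{corollary}
If $A(\delta_0)<0$ or $L(\delta_0)^2<4\pi mA(\delta_0)$, then the flow at the line $\Sigma$ forms a singularity of type II in finite time.
\end{corollary}

\begin{proof}
After reflection, the corresponding existence and continuation result for closed curves \cite{EI} takes the place of Proposition~\ref{exist}. The angle $\varphi$ is constant and the short piece is a segment. Section~\ref{sec2} therefore applies with $\beta_0=\kappa_*=0$ and without a restriction on $L_0$, if translations along $\Sigma$ replace the shifts by periods. Since $L(\delta_0)=2L_0$ and $A(\delta_0)=2A_0$, the hypothesis says that $A_0<0$ or $L_0^2<2\pi mA_0$. We conclude as in the proof of Theorem~\ref{main}.
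\end{proof}

\end{document}
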